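\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{fullpage,amsmath,amssymb,amsthm,booktabs}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{question}{Question}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\load}{\operatorname{load}}

\title{A Short Proof of the Linear-Time Separator Theorem\\ for Minor-Free Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bonnet, Korhonen, Le, Li, and Masa\v{r}\'{\i}k [STOC '26] proved that in
deterministic $O(\poly(h)n)$ time one can find a balanced separator of size
$O(\poly(h)\sqrt n)$ in an $n$-vertex graph, or conclude that the graph has a
$K_h$ minor. In the second case a randomized algorithm finds the minor within
the same time bound.

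We give a short proof that uses nothing beyond Dijkstra's algorithm. Our main
procedure computes at most $h^2+h$ shortest-path trees. If it finds no
separator, the branch sets of a $K_h$ minor can be read directly from $h$ of
these trees. The result is slightly stronger than the original: the minor is
also found deterministically, and the separator has size $O(h^{11/2}\sqrt n)$
instead of $O(h^{13}\sqrt n)$.
\end{abstract}

\section{Introduction}

A \emph{balanced separator} of an $n$-vertex graph is a vertex set whose removal
leaves no component with more than $2n/3$ vertices. Lipton and
Tarjan~\cite{LT79} showed how to find one of size $O(\sqrt n)$ in a planar graph
in linear time, and their algorithm underlies much of divide and conquer on
planar graphs.

Alon, Seymour, and Thomas~\cite{AST90} extended the size bound to graphs that
exclude a minor. A \emph{$K_h$-minor model} consists of $h$ disjoint nonempty
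vertex sets, each inducing a connected subgraph, with an edge between every two
of them. A graph without such a model is \emph{$K_h$-minor-free}. These graphs
have balanced separators of size $O(h^{3/2}\sqrt n)$, but the algorithm
of~\cite{AST90} takes $O(n^{3/2})$ time for fixed $h$. The linear-time
algorithms of Reed and Wood~\cite{RW09} and Wulff-Nilsen~\cite{WN11} return
polynomially larger separators. Size $O(\sqrt n)$ and linear time were achieved
together only recently.

\begin{theorem}[Bonnet, Korhonen, Le, Li, and Masa\v{r}\'{\i}k~\cite{BKLLM26}]
\label{thm:old}
Given an $n$-vertex graph $G$ and an integer $h\ge1$, one can in deterministic
$O(\poly(h)n)$ time either find a balanced separator of size
$O(\poly(h)\sqrt n)$ or correctly report that $G$ has a $K_h$ minor. After such
a report, a randomized $O(\poly(h)n)$-time algorithm finds a $K_h$-minor model
with probability at least $1/2$.
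\end{theorem}

The algorithm behind Theorem~\ref{thm:old} is easy to state, but its analysis
builds a clique minor in three different ways. The first and longest is a
vertex-weighted version of the Klein--Plotkin--Rao (KPR) theorem~\cite{KPR93}.
The second samples an almost-embedding of a subdivided clique from
$\Theta(h^2)$ trees, which come from multiplicative reweighting. The third is a
contraction algorithm for dense graphs.

Le and Spalding-Jamieson~\cite{LS26} have since derived a simpler reweighting
rule from online learning. They combine it with a probabilistic bound on path
intersections and with a fast version of a theorem of Davies,
Rz\k{a}\.zewski, Spalding-Jamieson, and Walczak~\cite{DRSW26}. Their separator
is much smaller, but their algorithm is randomized, so it does not give
Theorem~\ref{thm:old}. Table~\ref{tab:results} lists these results. They leave
the following question.

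\begin{question}\label{q:main}
Does Theorem~\ref{thm:old} have a short proof from first principles?
\end{question}

\begin{table}[ht]
\centering\small
\begin{tabular}{llll}
\toprule
Separator size & Running time & Reference & Notes\\
\midrule
$O(h^{3/2}\sqrt n)$ & $O(m\sqrt{hn})$ & \cite{AST90} & \\
$2^{O(h^2)}n^{2/3}$ & $2^{O(h^2)}n$ & \cite{RW09} & \\
$O(\poly(h)n^{4/5+\varepsilon})$ & $O(\poly(h)n)$ & \cite{WN11} & \\
$O(h^{13}\sqrt n)$ & $O(h^{13}n)$ & \cite{BKLLM26} & randomized minor model\\
$O(h\log h\sqrt n)$ & $O(h^7(n+m))$ expected & \cite{LS26} & randomized, $3/4$-balanced\\
$O(h^{11/2}\sqrt n)$ & $O(\min\{h^2(n+m),\,h^{13}n\})$ & Theorem~\ref{thm:main} & deterministic minor model\\
\bottomrule
\end{tabular}
\caption{Separator algorithms for $K_h$-minor-free graphs with $n$ vertices and
$m$ edges.}
\label{tab:results}
\end{table}

\subsection{Our Contribution}

We answer Question~\ref{q:main} by proving the following statement, which
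contains Theorem~\ref{thm:old}.

\begin{theorem}\label{thm:main}
There is a deterministic algorithm that, given a graph $G$ with $n$ vertices and
$m$ edges and an integer $h\ge1$, runs in time
$O(\min\{h^2(n+m),\,h^{13}n\})$ and returns either
\begin{itemize}
\item a balanced separator of size at most $90h^{11/2}\sqrt n$, or
\item a $K_h$-minor model of $G$.
\end{itemize}
\end{theorem}

The proof has a single minor construction (Lemma~\ref{lem:minor}). It uses no
decomposition theorem, no probability, and no extremal bound for clique minors.
The balance $2/3$ is reached in one run, without repetition.

Graphs are simple and nonempty, and we work on the word RAM. As
in~\cite{BKLLM26}, the algorithm need not read all of a dense input. We assume
that $k$ distinct edges can be read in $O(n+k)$ time.

\subsection{Technical Ideas}

Our certificate for a minor consists of $h$ rooted trees and $h$ vertices that
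lie in all of them. Two vertices \emph{collide} if the path from one of them to
the root of some tree meets the path from the other to the root of a different
tree. If no two of the $h$ vertices collide, then the paths contain a $K_{h,h}$
minor.

The algorithm has $h$ rounds, each with its own vertex weights. In one round it
computes $h$ shortest-path trees, and uses each to cut the large component $U$
into slices of width $\Delta\approx\sqrt n/\poly(h)$. After the $i$-th cut, it
hides from the later searches a ball around the $i$-th root that stops about
$i\Delta$ short of $U$. This margin \emph{grows with $i$}, so the path from a
vertex of $U$ to one ball is too short to reach any later ball. Consequently,
only nearby vertices of $U$ can collide. Either $U$ has $h$ vertices that are
far apart, and we have a certificate, or one shallow tree reaches all of $U$.
This argument takes the place of the KPR theorem.

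In the second case, each vertex gains weight in proportion to the number of
paths from $U$ to the root that use it. A short path in a later round can then
meet only a few of these paths. After $h$ rounds we have $h$ shallow trees with
few collisions, and a greedy choice of $h$ vertices gives a certificate.

Dense graphs need no new construction. We run the same algorithm and recurse on
the denser side of the separator, until a minor appears.

\subsection{Other Related Work}

Several ingredients are borrowed. The overall plan is that of Bonnet et
al.~\cite{BKLLM26}: alternate a low-diameter step with reweighting by subtree
sizes, and obtain a minor from root paths that rarely meet. Weights given by
sums of earlier loads, trees with designated terminals, and symmetric edge
lengths handled by Dial's algorithm~\cite{Dial69} all appear in~\cite{LS26}.
Our certificate is a special almost-embedding of $K_{h,h}$, a notion that goes
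back to Korhonen and Lokshtanov~\cite{KL24}.

Repeated slicing, and the extraction of $K_{h,h}$ from the search trees and
far-apart vertices, are due to Klein, Plotkin, and Rao~\cite{KPR93}; see
also~\cite{FT03,Lee12}. Growing branch sets as balls in a residual graph is
familiar from~\cite{AST90,AGGNT19}, and buffer zones for iterated searches are
used in~\cite{HIMW26}. The closest statement to the outcome of one of our rounds
is~\cite[Theorem~3.4]{DRSW26}, which finds a ball with many vertices, two large
distant sets, or an induced minor. Section~\ref{sec:dense} makes algorithmic the
observation of Lipton, Rose, and Tarjan~\cite{LRT79} that small separators force
sparsity. The main simplifications offered here are Lemma~\ref{lem:minor}, which
lets $h$ trees and $h$ terminals serve in every case, and the growing margins of
Lemma~\ref{lem:local}.

If running time is ignored, the optimal separator size is $O(h\sqrt n)$.
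Following work of Le~\cite{Le26}, this was proved by Conroy, Le, and
Spalding-Jamieson~\cite{CLS26} and independently by Lin~\cite{Lin26}.

\section{Connectors}\label{sec:connector}

For $h=1$ any single vertex is a minor model, so from now on $h\ge2$. For a
rooted tree $T$ and a vertex $a$ of $T$, let $T[a]$ be the vertex set of the
path from $a$ to the root.

\begin{definition}[Connector]
Let $T_1,\dots,T_h$ be rooted trees in $G$. Two vertices $a,b$ that lie in all
of these trees \emph{collide} if $T_i[a]\cap T_j[b]\ne\emptyset$ for some
$i\ne j$. The trees form a \emph{connector} with \emph{terminals}
$a_1,\dots,a_h$ if every terminal lies in all the trees, and $a_p$ and $a_q$ do
not collide whenever $p\ne q$.
\end{definition}

Collision is symmetric, and every vertex common to the trees collides with
itself.

\begin{lemma}\label{lem:minor}
A connector and its terminals can be turned into a $K_h$-minor model in
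$O(h^2n)$ time.
\end{lemma}

\begin{proof}
For $1\le i,p\le h$, let
\[
X_i=\{v: v\in T_i[a_q]\text{ for at least two indices }q\},
\qquad
Y_p=\bigcup_{j=1}^h\bigl(T_j[a_p]\setminus X_j\bigr).
\]
We first check that these $2h$ sets are disjoint. If $j\ne i$, then $X_i$ misses
every path $T_j[a_q]$, because each vertex of $X_i$ lies in $T_i[a_p]$ for some
$p\ne q$. Hence $X_i$ is disjoint from every other $X_j$ and from every $Y_q$,
and it contains no terminal. For $p\ne q$, a vertex of $Y_p\cap Y_q$ would lie
in $T_i[a_p]\setminus X_i$ and in $T_j[a_q]$ for some $i,j$. This is a collision
if $i\ne j$, and it contradicts the definition of $X_i$ if $i=j$.

The set $X_i$ contains the root of $T_i$ and is closed under taking ancestors,
so it is connected. Since $a_p\notin X_i$, the set $T_i[a_p]\setminus X_i$ is a
path from $a_p$ to a neighbor of $X_i$. Thus $Y_p$ is connected and is adjacent
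to every $X_i$. It follows that $X_1\cup Y_1,\dots,X_h\cup Y_h$ is a $K_h$-minor
model. To compute it, traverse each of the $h^2$ paths twice.
\end{proof}

\section{Constructing Balanced Separators}\label{sec:main}

We now prove Theorem~\ref{thm:main}. Let $G=(V,E)$, and set
\[
\Delta=\left\lfloor\frac{\sqrt n}{9h^{7/2}}\right\rfloor,
\qquad D=2h^2\Delta .
\]
Algorithm~\ref{alg:main} maintains a growing set $S$. We write $U$ for the
vertex set of the component of $G-S$ with more than $2n/3$ vertices. \emph{If at
any moment there is no such component, the algorithm stops and returns $S$.}
Thus $G[U]$ is always connected, and $U$ only shrinks.

Each round fixes positive integer vertex weights $w$ and gives every edge $uv$
the \emph{length} $w(u)+w(v)$. Distances refer to these lengths, and
$w(X)=\sum_{v\in X}w(v)$. A shortest-path tree spans the component of its root,
and the \emph{depth} of a vertex is its distance from the root in the tree. The
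trees may use vertices outside $U$, including those of $S$.

Only one operation changes $S$. It takes a depth function $d$ defined on $U$.

\begin{quote}
$\textsc{Slice}(d)$: For $v\in U$, let $I(v)$ be the set of integers in
$[d(v)-w(v),\,d(v)+w(v)]$. For each residue $\theta$ modulo $\Delta$, let
$Z_\theta$ be the set of $v\in U$ such that $I(v)$ contains an integer congruent
to $\theta$. Add a smallest $Z_\theta$ to $S$ and update $U$.
\end{quote}

\begin{algorithm}[ht]
\caption{$\textsc{SeparatorOrMinor}(G,h)$}\label{alg:main}
\begin{algorithmic}[1]
\State \textbf{if} $\Delta=0$ \textbf{then return} $V$
\State $S\gets\emptyset$, and $\load(v)\gets0$ for all $v\in V$
\For{$t=1,\dots,h$} \Comment{round $t$}
  \State $w(v)\gets1+\lfloor\load(v)/(hD)\rfloor$ for all $v\in V$, and $H_1\gets G$
  \For{$i=1,\dots,h$}
    \State $T_i\gets$ shortest-path tree of $H_i$ from any vertex of $U$, with depths $d_i$
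    \State $\textsc{Slice}(d_i)$ \Comment{returns $S$ if it becomes balanced}
    \State $\rho_i\gets\max_{a\in U}d_i(a)$
    \State $B_i\gets\{v\in V(T_i): d_i(v)\le\rho_i-i\Delta\}$, and $H_{i+1}\gets H_i-B_i$
  \EndFor
  \State $F_t\gets$ shortest-path tree of $G$ from any vertex of $U$
  \If{some vertex of $U$ has depth greater than $D$ in $F_t$}
    \State \Return a minor model from $T_1,\dots,T_h$\label{line:deep}
      \Comment{Lemma~\ref{lem:deep}}
  \EndIf
  \State $\load(v)\gets\load(v)+|\{a\in U: v\in F_t[a]\}|$ for all $v\in V$\label{line:load}
\EndFor
\State \Return a minor model from $F_1,\dots,F_h$\label{line:shallow}
  \Comment{Lemma~\ref{lem:shallow}}
\end{algorithmic}
\end{algorithm}

The dependence on $m$ is removed by the next lemma, which is proved in
Section~\ref{sec:dense}.

\begin{lemma}\label{lem:dense}
Let $\gamma=\lceil90h^{11/2}\rceil$ and $N=144\gamma^2$. If $G$ has at least
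$Nn$ edges, then a $K_h$-minor model can be found deterministically in
$O(h^2Nn)$ time.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Read up to $Nn$ edges. If $m\ge Nn$, apply Lemma~\ref{lem:dense}. Otherwise run
Algorithm~\ref{alg:main}. A separator that it returns is balanced by the
stopping rule, and has the required size by Lemma~\ref{lem:size}. At
lines~\ref{line:deep} and~\ref{line:shallow} we have a connector by
Lemmas~\ref{lem:deep} and~\ref{lem:shallow}, and hence a minor model by
Lemma~\ref{lem:minor}. By Lemmas~\ref{lem:dense} and~\ref{lem:time}, the total
time is $O(h^2(n+\min\{m,Nn\}))$, where $N=O(h^{11})$.
\end{proof}

\subsection{Correctness}

The first three lemmas concern a single round.

\begin{lemma}\label{lem:slice}
The tree $T_i$ contains $U$, and $\textsc{Slice}(d_i)$ adds at most
$(2w(V)+n)/\Delta$ vertices to $S$. For the rest of the round, every $a\in U$
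satisfies
\begin{equation}\label{eq:slab}
\rho_i-\Delta<d_i(a)\le\rho_i
\qquad\text{and}\qquad w(a)<\Delta/2 .
\end{equation}
\end{lemma}

\begin{proof}
Assume inductively that $U\subseteq V(H_i)$, which is clear for $i=1$. Then
$G[U]$ is a connected subgraph of $H_i$, so $T_i$ contains $U$. Each vertex $v$
lies in at most $2w(v)+1$ of the $\Delta$ sets $Z_\theta$, which gives the size
bound.

Now consider $U$ after the update. For every edge $uv$ of $G[U]$ we have
$|d_i(u)-d_i(v)|\le w(u)+w(v)$, so $I(u)$ meets $I(v)$. Hence
$\bigcup_{v\in U}I(v)$ is a set of consecutive integers. It misses a residue
class, so it has fewer than $\Delta$ elements. This proves~\eqref{eq:slab}. In
particular $U$ is disjoint from $B_i$, so $U\subseteq V(H_{i+1})$.
\end{proof}

\begin{lemma}\label{lem:local}
After the inner loop, any two vertices of $U$ that collide in $T_1,\dots,T_h$
are at distance less than $(2h-1)\Delta$ in $G$.
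\end{lemma}

\begin{proof}
The \emph{balls} $B_1,\dots,B_h$ are pairwise disjoint by construction; some may
be empty. For $a\in U$, call $T_i[a]\setminus B_i$ the \emph{$i$-th tail} of
$a$. It is an initial segment of the path from $a$ to the root of $T_i$. Its
depths lie in $(\rho_i-i\Delta,\rho_i]$, so its length is less than $i\Delta$.

We claim that this tail meets no ball. Otherwise, follow it from $a$ to the
first vertex $v$ that lies in a ball, say $B_j$. The tail is contained in
$H_{i+1}$, so $j>i$. The segment from $a$ to $v$ avoids $B_1,\dots,B_{j-1}$, so
it is a path in $H_j$. Therefore
\[
d_j(a)<d_j(v)+i\Delta\le\rho_j-j\Delta+i\Delta\le\rho_j-\Delta,
\]
which contradicts~\eqref{eq:slab}.

Thus $T_i[a]$ meets no ball other than $B_i$. Now let $a,b\in U$ and
$v\in T_i[a]\cap T_j[b]$ with $i\ne j$. Then $v$ lies in no ball, so it is on
both the $i$-th tail of $a$ and the $j$-th tail of $b$. The distance from $a$ to
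$b$ is therefore less than $(i+j)\Delta\le(2h-1)\Delta$.
\end{proof}

\begin{lemma}\label{lem:deep}
At line~\ref{line:deep}, the trees $T_1,\dots,T_h$ form a connector.
\end{lemma}

\begin{proof}
Let $d$ denote depth in $F_t$. Take a path in $G[U]$ from the root of $F_t$ to a
vertex of depth greater than $D=2h^2\Delta$. By~\eqref{eq:slab}, its edges have
length less than $\Delta$. For $p=1,\dots,h$, let $a_p$ be its first vertex with
$d(a_p)\ge2hp\Delta$. Then $d(a_p)<2hp\Delta+\Delta$. So for $p<q$, the distance
in $G$ between $a_p$ and $a_q$ is at least $d(a_q)-d(a_p)>(2h-1)\Delta$. By
Lemma~\ref{lem:local}, they do not collide.
\end{proof}

We turn to the interaction between rounds. If round $t$ reaches
line~\ref{line:load}, then with the weights of that round,
\begin{equation}\label{eq:shallow}
|F_t[a]|\le w(F_t[a])\le D\qquad\text{for every }a\in U .
\end{equation}
Indeed, the weight of a path with at least one edge is at most its length, and
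the root alone has weight less than $\Delta$ by~\eqref{eq:slab}.

\begin{lemma}\label{lem:size}
In every round $w(V)\le2n$. A separator returned by Algorithm~\ref{alg:main} has
size at most $90h^{11/2}\sqrt n$.
\end{lemma}

\begin{proof}
If $\Delta=0$, then $|V|<9h^{7/2}\sqrt n$. Otherwise
$\Delta\ge\sqrt n/(18h^{7/2})$. By~\eqref{eq:shallow}, each round increases the
total load by at most $nD$. The total load is thus at most $hnD$, and so
$w(V)\le2n$. There are at most $h^2$ calls to \textsc{Slice}, so
Lemma~\ref{lem:slice} gives $|S|\le5h^2n/\Delta\le90h^{11/2}\sqrt n$.
\end{proof}

\begin{lemma}\label{lem:shallow}
At line~\ref{line:shallow}, the trees $F_1,\dots,F_h$ form a connector.
\end{lemma}

\begin{proof}
Let $U$ have its final value, which is contained in all its earlier values and
hence in every $F_t$. A vertex $a\in U$ collides with at most
\[
c(a)=\sum_{b\in U}\ \sum_{(s,t):\,s\ne t}|F_s[a]\cap F_t[b]|
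\]
vertices of $U$, itself included. Let $w_t$ be the weights of round $t$, and let
$\load_t$ be the loads at the start of that round. Then
$\load_t(v)\le hD\,w_t(v)$ for all $v$. For each $t$ and each $b\in U$,
inequality~\eqref{eq:shallow} gives
\[
\sum_{s<t}\sum_{a\in U}|F_s[a]\cap F_t[b]|
\le\sum_{v\in F_t[b]}\load_t(v)
\le hD\cdot w_t(F_t[b])\le hD^2 .
\]
Sum over $t$ and $b$. The terms with $s>t$ contribute the same total by
symmetry, so $\sum_{a\in U}c(a)\le2h^2D^2n$.

Call $a\in U$ a \emph{candidate} if $c(a)\le6h^2D^2$. At most $n/3$ vertices of
$U$ fail this test, so there are more than $n/3$ candidates. Repeatedly choose a
candidate as a terminal and discard all candidates that collide with it. Each
step discards at most $6h^2D^2$ candidates, and
\[
h\cdot6h^2D^2=24h^7\Delta^2\le\frac{24n}{81}<\frac n3 .
\]
So we can choose $h$ terminals, no two of which collide.
\end{proof}

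\subsection{Running Time}

\begin{lemma}\label{lem:time}
Algorithm~\ref{alg:main}, including the construction of a minor model, runs in
$O(h^2(n+m))$ time.
\end{lemma}

\begin{proof}
Every path has integer length at most $2w(V)\le4n$. Dijkstra's algorithm with
one bucket for each possible distance~\cite{Dial69} therefore computes each of
the at most $h^2+h$ trees in $O(n+m)$ time. A call to \textsc{Slice} finds all
the sizes $|Z_\theta|$ by scanning the sets $I(v)$, whose total size is at most
$5n$, and then recomputes components in $O(n+m)$ time. Line~\ref{line:load} is
one bottom-up pass over $F_t$. The terminals of Lemma~\ref{lem:deep} need one
search of $G[U]$.

For Lemma~\ref{lem:shallow}, compute $\ell_t(v)=|\{b\in U:v\in F_t[b]\}|$ by a
bottom-up pass over each tree. A top-down pass over each tree then gives all the
values $c(a)=\sum_s\sum_{v\in F_s[a]}\sum_{t\ne s}\ell_t(v)$, in $O(h^2n)$ time
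overall. To find the vertices that collide with a chosen terminal $a$, do the
following for each $t$. Mark the paths $F_s[a]$ with $s\ne t$, whose total size
is at most $hD\le n$, and collect the vertices $b$ for which $F_t[b]$ has a
marked vertex. This costs $O(hn)$ per terminal. Finally,
Lemma~\ref{lem:minor} takes $O(h^2n)$ time.
\end{proof}

\section{Reduction to Sparse Graphs}\label{sec:dense}

It remains to prove Lemma~\ref{lem:dense}. The analysis of
Algorithm~\ref{alg:main} did not assume sparsity, so we may apply that algorithm
to any graph. The \emph{density} of a graph is its number of edges divided by
its number of vertices.

\begin{proof}[Proof of Lemma~\ref{lem:dense}]
We construct subgraphs $G_0,G_1,\dots$ of $G$, where $G_k$ has $n_k$ vertices
and density $\delta_k\le N$. The graph $G_0$ consists of $V$ and any $Nn$ edges,
so $\delta_0=N$.

While $n_k\ge N$, run Algorithm~\ref{alg:main} on $G_k$. If it returns a minor
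model, we are done. Otherwise it returns a balanced separator $S$ with
$|S|\le\gamma\sqrt{n_k}\le n_k/12$. Put the components of $G_k-S$ into a set
$A$, largest first, until $|A|\ge n_k/3$ or none remain. Let $A'$ be the union
of the others. Both $A$ and $A'$ have at most $2n_k/3$ vertices.

The graphs $G_k[A\cup S]$ and $G_k[A'\cup S]$ cover all edges of $G_k$, and
their numbers of vertices sum to $n_k+|S|$. Let $G_{k+1}$ be the denser one. If
its density exceeds $N$, delete edges until it equals $N$. Then
\[
n_{k+1}\le\frac34\,n_k
\qquad\text{and}\qquad
\delta_{k+1}\ge\frac{\delta_k}{1+\gamma/\sqrt{n_k}}
\ge\delta_k\,e^{-\gamma/\sqrt{n_k}} .
\]

Suppose that no model is found, and let $r$ be the first index with $n_r<N$. For
$0\le j<r$ we have $n_{r-1-j}\ge(4/3)^jN$. Hence
\[
\sum_{k<r}\frac{\gamma}{\sqrt{n_k}}
\le\frac1{12}\sum_{j\ge0}\Bigl(\frac34\Bigr)^{j/2}<\frac23<\ln2 ,
\]
and so $\delta_r>N/2$. A simple graph with fewer than $N$ vertices cannot have
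this density. Thus some call returns a minor model. By Lemma~\ref{lem:time},
step $k$ takes $O(h^2Nn_k)$ time, and these bounds sum to $O(h^2Nn)$.
\end{proof}

\section{Conclusion}

The linear-time separator theorem follows from one minor construction and two
ways of finding its terminals: by distance within a round, and by counting
across rounds. We have kept the argument short at the expense of the exponent of
$h$, and our separator is larger than that of the randomized algorithm
in~\cite{LS26}. We do not know whether the optimal size
$O(h\sqrt n)$~\cite{CLS26,Lin26} can be reached in deterministic
$O(\poly(h)n)$ time.

\end{document}
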